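\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lo}{\mathcal L_0}
\newcommand{\Lcr}{\mathcal L_0^{\mathrm{cr}}}
\newcommand{\Ln}{\mathcal L_0^{\mathrm{n}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Geodesic laminations on small surfaces]{Geodesic laminations on small surfaces:\\ a short proof of the Bonahon--Zhu theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonahon and Zhu found the topology of the space of geodesic laminations in the interior of the once-punctured torus and of the 4--times-punctured sphere. They also showed that, for the logarithmic Hausdorff metric, this space has Hausdorff dimension $2$ and zero $2$--dimensional measure. We give a short proof of these results. One elementary estimate on lattice paths serves both surfaces and also controls the non-recurrent leaves. The topology then follows by compactness, and the dimension from two computations on the Stern--Brocot tree.
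\end{abstract}

\maketitle

This article gives a short proof of the three main theorems of Bonahon and Zhu \cite{BZ}. Throughout, $X$ is either the once-punctured torus $T$ or the 4--times-punctured sphere $S$, viewed as a compact negatively curved surface with geodesic boundary. Let $\Lo(X)$ be the set of non-empty geodesic laminations disjoint from $\partial X$. The distance $d_{\mathrm H}$ between two laminations is the Hausdorff distance between their lifts to the projective tangent bundle $PT(X)$.

Two of the theorems are topological. Let $\mathcal S(X)\subset\Lo(X)$ be the set of simple closed geodesics, let $\Lcr(X)$ be its closure, whose elements are called \emph{chain-recurrent}, and put $\Ln(X)=\Lo(X)-\Lcr(X)$. Let $K$ be the standard Cantor set in the circle, and let $L_k$ be a set made of $k$ points from each gap of $K$.

\begin{theorem}\label{thm:T}
The sets $\Lcr(T)$ and $\Ln(T)$ are both compact. They are homeomorphic to $K\cup L_1$ and $K\cup L_3$ respectively.
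\end{theorem}

\begin{theorem}\label{thm:S}
There is a homeomorphism from $\Lo(S)$ to $K\cup L_7$ taking $\Lcr(S)$ onto $K\cup L_1$, where $L_1\subset L_7$. In particular $\Ln(S)$ is countably infinite.
\end{theorem}

The third theorem concerns the metric $d_{\log}=1/\max\{-\log d_{\mathrm H},\log 4\}$, introduced in \cite{ZB}.

\begin{theorem}\label{thm:dim}
For both surfaces, $(\Lo(X),d_{\log})$ has Hausdorff dimension $2$, and its $2$--dimensional Hausdorff measure vanishes.
\end{theorem}

As in \cite{BZ}, the proofs depend on expressing distances in terms of slopes. Each slope $s\in\R\cup\{\infty\}$ determines a minimal lamination $\lambda_s$. The \emph{height} of a reduced fraction is $\hgt(p/q)=|p|+|q|$. We count $\infty=1/0$ as rational, and as larger than every real number. For slopes $s<s'$, put
\[
h(s,s')=h(s',s)=\min\{\hgt(r);\ r \text{ rational},\ s\le r\le s'\}.
\]

\begin{proposition}\label{prop:main}
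There is a constant $c$, depending only on the metric of $X$, such that $c^{-1}\le h(s,s')\,d_{\log}(\lambda_s,\lambda_{s'})\le c$ whenever $s\ne s'$.
\end{proposition}

Our argument is shorter than that of \cite{BZ} for four reasons. First, all laminations of both surfaces are coded by paths in one square grid, where Proposition~\ref{prop:main} comes down to the signs of some determinants. No family of train tracks is needed. Second, a non-recurrent leaf of irrational slope is a straight ray traveled twice, so the same determinants control it. This replaces the perturbation lemma of \cite[Section~4]{BZ}. Third, for the topology we only locate the isolated points, by compactness and symmetry, instead of building homeomorphisms from a list of all laminations. Finally, the dimension is computed without any theorem on metric Diophantine approximation or continued fractions.

No result proved in \cite{BZ} or \cite{ZB} is assumed. What we take from the theory of laminations is textbook material, also used in \cite{BZ}, and it is stated in Section~\ref{sect:slope}. Theorem~\ref{thm:dim} needs only Sections~\ref{sect:paths}--\ref{sect:dist}, Section~\ref{sect:dim} and the Appendix.

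\medskip
\noindent\textbf{Acknowledgements.}
The metric $1/h$, its study through Farey intervals, and the observation that very unbalanced Farey intervals make the $2$--dimensional measure vanish are due to Bonahon and Zhu \cite{BZ}. Lemma~\ref{lem:code} is a variant of the train track estimate of \cite{ZB}. Coding simple geodesics by cutting sequences of lines is classical; see \cite{Se}. The link between these sequences and Farey intervals appears in Mignosi \cite{Mi}, and Lemma~\ref{lem:line} is in the spirit of the geometric treatment of Berstel and Pocchiola \cite{BP}. Beckus, Bellissard and Thomas \cite[Theorem~3.8]{BBT} deduce from \cite{Mi} the counterpart of Proposition~\ref{prop:main} for Sturmian subshifts. Lemma~\ref{lem:ext} is a known extension principle, in the line of Knaster--Reichbach \cite{KR} and Pe{\l}czy\'nski \cite{Pe}. The lower bound on the dimension uses Frostman's energy method; see \cite[Section~4.3]{MP}. We prove each of these tools in the form that we need.

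\section{Edge paths}\label{sect:paths}

Identify the interior of $X$ with $(\R^2-\Z^2)/G$. For $T$, the group $G$ consists of the integer translations. For $S$, it is generated by the half-turns about the points of $\Z^2$. Let $\Theta$ be the grid whose vertices are the centers of the unit lattice squares, and whose edges join the centers of adjacent squares. It is a $G$--equivariant deformation retract of $\R^2-\Z^2$. A \emph{path} will mean an edge path without backtracking.

The preimage of $\Theta$ in the universal cover $\widetilde X$ is a tree, and its inclusion is a quasi-isometry. By the stability of quasi-geodesics \cite[III.H.1.7]{BH}, complete geodesics $g$ of $\widetilde X$ correspond bijectively to bi-infinite paths $\tau(g)$ in this tree. The Hausdorff distance between $g$ and the vertex set of $\tau(g)$ is at most a constant $R$. A complete geodesic of $X$ \emph{realizes} a finite path of $\Theta$ if that path is the projection of a subpath of $\tau(g)$, in either direction, for some lift $g$. Let $W_n(\lambda)$ be the set of paths of length $n$ realized by leaves of $\lambda$, and put
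\[
N(\lambda,\lambda')=\inf\{n\ge1;\ W_n(\lambda)\ne W_n(\lambda')\}.
\]

\begin{lemma}\label{lem:code}
On $\Lo(X)$, the metric $d_{\log}$ is Lipschitz equivalent to the ultrametric $1/N$. Moreover, a complete geodesic lies in the closure, in $PT(X)$, of a family of complete geodesics if and only if each path that it realizes is realized by a member of the family.
\end{lemma}

\begin{proof}
Let $g,g'$ be complete geodesics of $\widetilde X$, and let $x\in g$ be within $R$ of a vertex $u$ of $\tau(g)$. Let $\gamma$ be the subpath of $\tau(g)$ of length $2n$ centered at $u$, with $n\ge1$. Let $\delta$ be the distance in $PT(\widetilde X)$ from $(x,T_xg)$ to the lift of $g'$. We claim that, for a large constant $c$,
\[
\gamma\subset\tau(g')\ \Longrightarrow\ \delta\le ce^{-n/c},
\qquad\qquad
\delta\le e^{-cn}\ \Longrightarrow\ \gamma\subset\tau(g').
\]
If $\gamma\subset\tau(g')$, then $g$ stays within a bounded distance of $g'$ for a length linear in $n$ on each side of $x$. As the curvature lies between two negative constants, $\delta$ is exponentially small in $n$. Conversely, geodesics diverge at most exponentially. So, if $\delta\le e^{-cn}$, then $g$ stays within distance $1$ of $g'$ for a length linear in $cn$ on each side of $x$. For large $c$, the subpath of $\tau(g)$ of radius $n+D$ about $u$ is then within tree distance $D$ of $\tau(g')$, where $D$ is independent of $c$ and $n$. In a tree, this forces $\gamma\subset\tau(g')$.

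The claim gives the assertion on closures. Applied to all leaves of $\lambda$ and $\lambda'$, it also places $-\log d_{\mathrm H}(\lambda,\lambda')$ between two increasing affine functions of $N(\lambda,\lambda')$. Since $N\ge1$ and $1/d_{\log}\ge\log4$, the Lipschitz equivalence follows.
\end{proof}

In particular, $\Lo(X)$ is totally disconnected, and $\lambda\subset\lambda'$ exactly when $W_n(\lambda)\subset W_n(\lambda')$ for all $n$.

\section{Geodesic laminations of a given slope}\label{sect:slope}

We now state the standard facts that we use. The space of all geodesic laminations is compact \cite[Section~4.1]{CEG}. So is $\Lo(X)$, because a lamination that comes close enough to $\partial X$ contains a boundary component.

An oriented straight line that misses $\Z^2$ runs through a sequence of unit squares, and in this way \emph{follows} a bi-infinite path of $\Theta$. This path determines a geodesic of $X$. Let $\lambda_s$ be the closure of the union of the geodesics obtained from lines of slope $s$. By Lemma~\ref{lem:code}, $W_n(\lambda_s)$ is the set of paths of length $n$ followed by such lines. This set is the same for $T$ and for $S$.

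The next statement combines the structure theorem for geodesic laminations \cite[Theorem~4.2.8]{CEG} with Thurston's classification of measured laminations \cite{FLP,PH}.

\begin{proposition}\label{prop:class}
Each $\lambda_s$ belongs to $\Lo(X)$. Every $\lambda\in\Lo(X)$ consists of exactly one $\lambda_s$ and of finitely many isolated leaves; we call $s$ the \emph{slope} of $\lambda$.
\begin{enumerate}
\item If $s$ is rational, $\lambda_s$ is a simple closed geodesic. It cuts $T$ into one pair of pants, and $S$ into two.
\item If $s$ is irrational, the complement of the preimage of $\lambda_s$ in $\R^2-\Z^2$ consists of one punctured bigon around each $z\in\Z^2$. Its two sides are obtained by pushing the line of slope $s$ through $z$ off $z$, one way or the other, and straightening. Thus $T-\lambda_s$ is one punctured bigon, and $S-\lambda_s$ consists of four punctured monogons.
\end{enumerate}
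\end{proposition}

Part~(2) is the usual correspondence \cite{Le} between the singular leaves of a foliation and the complementary regions of its straightening.

The possible isolated leaves are the simple complete geodesics inside these regions that stay away from $\partial X$. In a pair of pants, such a geodesic is determined by the boundary curves onto which its ends spiral and by the directions of spiraling. The only constraint is that disjoint ends at the same boundary curve spiral in the same direction. The possibilities are therefore as follows.
\begin{itemize}
\item For $r$ rational, $T-\lambda_r$ contains four \emph{joining} geodesics, going from one side of $\lambda_r$ to the other. Any two of them cross, and each cuts $T-\lambda_r$ into a punctured bigon. It also contains four \emph{returning} geodesics, whose two ends spiral on the same side of $\lambda_r$ and in the same direction.
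\item For $r$ rational, each component of $S-\lambda_r$ contains two returning geodesics, which cross.
\item A punctured bigon contains two geodesics, one from each spike to itself around the puncture, and they cross. A punctured monogon contains none.
\end{itemize}

Each slope thus carries finitely many laminations. For irrational $s$, the only one on $S$ is $\lambda_s$. On $T$ there are two more, which we call $\nu_s^+$ and $\nu_s^-$. By Proposition~\ref{prop:class}(2), the extra leaf of $\nu_s^\pm$ is obtained by straightening the curve that comes in from infinity along the ray from $0$ through $\pm(1,s)$, goes once around $0$, and leaves along the same ray.

\section{Distance estimates}\label{sect:dist}

For $z=(x,y)$, write $|z|=|x|+|y|$. A path $\gamma$ of length $n$ crosses $n$ sides of unit squares. Let $a_i$ and $b_i\in\Z^2$ be the left and right end points of the $i$th side crossed. The midpoints of consecutive sides differ by a vector of norm $1$, so that
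\begin{equation}\label{eq:short}
|a_i-b_j|\le |i-j|+1\le n .
\end{equation}

\begin{lemma}\label{lem:line}
The path $\gamma$ is followed by a line of direction $v$ missing $\Z^2$ if and only if $\det(v,a_i-b_j)>0$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
A line follows $\gamma$ exactly when it has every $a_i$ on its left and every $b_j$ on its right. For the line $\det(v,\cdot)=t$, this means that $\max_j\det(v,b_j)<t<\min_i\det(v,a_i)$. If this interval is non-empty, it contains a value of $t$ outside the countable set $\det(v,\Z^2)$.
\end{proof}

\begin{proposition}\label{prop:est}
For distinct slopes $s$ and $s'$,
\begin{equation}\label{eq:lambda}
h(s,s')\le N(\lambda_s,\lambda_{s'})\le 2h(s,s').
\end{equation}
If $X=T$ and both slopes are irrational, then also
\begin{equation}\label{eq:nu}
h(s,s')\le N(\nu_s^+,\nu_{s'}^+)\quad\text{and}\quad h(s,s')\le N(\nu_s^-,\nu_{s'}^-).
\end{equation}
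\end{proposition}

\begin{proof}
Assume $s<s'$, and let $1\le n<h(s,s')$. Then $s$ and $s'$ are finite and have the same sign. If $z=(q,p)\in\Z^2$ and $0<|z|\le n$, the function $\det((1,t),z)=p-tq$ has no zero for $t\in[s,s']$. It therefore has the same sign at $s$ and at $s'$. By \eqref{eq:short} and Lemma~\ref{lem:line}, $W_n(\lambda_s)=W_n(\lambda_{s'})$. This is the lower bound in \eqref{eq:lambda}.

For \eqref{eq:nu}, keep the same $n$. By symmetry it is enough to treat $\nu^+$ and positive slopes. Let $\rho_s$ be the path followed by the ray from $0$ through $(1,s)$. The path of the extra leaf of $\nu_s^+$ is $\rho_s^{-1}\kappa\rho_s$, where $\kappa$ is the circuit of length $4$ around $0$. After $k$ steps, the ray is in a square whose upper right corner $z$ has $|z|=k+2$, and the sign of $\det((1,s),z)$ decides the next step. Hence $\rho_s$ and $\rho_{s'}$ share their first $n-1$ steps. The two extra leaves therefore have the same subpaths of length $n$ containing an edge of $\kappa$. Their other subpaths of length $n$ are followed by straight segments, and belong to $W_n(\lambda_s)=W_n(\lambda_{s'})$. So $W_n(\nu_s^+)=W_n(\nu_{s'}^+)$.

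It remains to prove the upper bound in \eqref{eq:lambda}. If $s<0<s'$, a step to the right followed by a step down is realized by $\lambda_s$ and not by $\lambda_{s'}$, so $N\le2$. Otherwise, let $p/q\in[s,s']$ have least height. Reflecting in an axis, and then in the diagonal if necessary, we may assume that $0\le s<p/q\le s'$. A line of slope $s$ passing just above $(0,0)$ passes below $(q,p)$. From $x=0$ to $x=q$ inclusive, it crosses $q+1$ vertical sides and at most $p-1$ horizontal sides. Any line following the same path is non-vertical, and passes above $(0,0)$ and below $(q,p)$. Its slope is thus less than $p/q$. So $\lambda_{s'}$ does not realize this path, and $N\le p+q=h(s,s')$.
\end{proof}

Proposition~\ref{prop:main} follows from \eqref{eq:lambda} and Lemma~\ref{lem:code}. Note also that only finitely many rationals have a given height, so that $h(t,s)\to\infty$ when $t$ tends to an irrational $s$. In this case $\lambda_t\to\lambda_s$ and, for irrational $t$, $\nu_t^\pm\to\nu_s^\pm$.

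\section{Chain-recurrent geodesic laminations}\label{sect:cr}

All our homeomorphisms come from the following lemma. It applies to each $K\cup L_k$, whose isolated points are those of $L_k$.

\begin{lemma}\label{lem:ext}
Let $Y$ and $Z$ be infinite compact metric spaces in which the isolated points are dense. Let $Y'$ and $Z'$ be their sets of non-isolated points. Every homeomorphism $\varphi\colon Y'\to Z'$ extends to a homeomorphism $Y\to Z$.
\end{lemma}

\begin{proof}
By compactness, the isolated points of $Y$ form a sequence whose distance to $Y'$ tends to $0$. Every neighborhood of a point of $Y'$ contains infinitely many of them. The same holds in $Z$. We match the isolated points in pairs $(y_k,z_k)$. For $k$ odd, let $y_k$ be the first one not yet used in $Y$, let $x_k\in Y'$ be nearest to $y_k$, and choose an unused $z_k$ within $1/k$ of $\varphi(x_k)$. For $k$ even, let $z_k$ be the first one not yet used in $Z$, let $\varphi(x_k)\in Z'$ be nearest to $z_k$, and choose an unused $y_k$ within $1/k$ of $x_k$. Then $d(y_k,x_k)$ and $d(z_k,\varphi(x_k))$ tend to $0$. So $y_k\mapsto z_k$ extends $\varphi$ to a continuous bijection between compact metric spaces.
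\end{proof}

Let $C\subset\Lo(X)$ be the closure of the set of all $\lambda_s$ with $s$ irrational.

\begin{lemma}\label{lem:C}
\leavevmode
\begin{enumerate}
\item $C$ is a Cantor set, and $\Lcr(X)$ is the disjoint union of $C$ and $\mathcal S(X)$.
\item Every non-isolated point of $\Lo(X)$ has a sublamination that belongs to $C$.
\item Every rational $r$ is the slope of at least two elements of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For irrational $s$, we saw that $\lambda_t\to\lambda_s$ as $t\to s$. Hence $C$ has no isolated point and lies in $\Lcr(X)$. Being compact and totally disconnected, it is a Cantor set. It is disjoint from $\mathcal S(X)$, because $N(\lambda_r,\lambda_s)\le2\hgt(r)$ for $r$ rational and $s\ne r$.

Suppose that the slopes $s_k$ are distinct and that $\lambda_{s_k}\to\mu$. Choose an irrational $t_k$ strictly between $s_k$ and $s_{k+1}$. By \eqref{eq:lambda}, $h(s_k,t_k)\ge h(s_k,s_{k+1})\to\infty$, so $\lambda_{t_k}\to\mu$ and $\mu\in C$. This completes the proof of (1).

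As each slope carries finitely many laminations, a non-isolated $\lambda$ is a limit of laminations with distinct slopes $s_k$. Any accumulation point of the $\lambda_{s_k}$ is contained in $\lambda$ and belongs to $C$. This proves (2).

For (3), let $\mu^-$ and $\mu^+$ be accumulation points of $\lambda_s$ as the irrational $s$ tends to $r$ from one side and from the other, in the circle $\R\cup\{\infty\}$. They are distinct, since \eqref{eq:lambda} gives $N(\mu^-,\mu^+)\le2\hgt(r)$. The inequalities of Lemma~\ref{lem:line} are strict, so a path realized by $\lambda_r$ is realized by $\lambda_s$ for all $s$ near $r$. Hence both $\mu^\pm$ contain $\lambda_r$.
\end{proof}

By (1) and (2), the isolated points of $\Lcr(X)$ are those of the dense subset $\mathcal S(X)$. Lemma~\ref{lem:ext} therefore extends any homeomorphism $C\to K$ to a homeomorphism
\begin{equation}\label{eq:cr}
\Lcr(X)\longrightarrow K\cup L_1 .
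\end{equation}

\section{The topology of $\Lo(T)$ for the once-punctured torus}

Call a path \emph{increasing} if its steps all go up or right, or all go down or left. Call it \emph{decreasing} if its mirror image in the $x$--axis is increasing. A lamination $\lambda$ is \emph{monotone} if the paths of $W_2(\lambda)$ are all increasing, or all decreasing. No leaf of a monotone lamination takes two opposite steps. Since monotonicity depends only on $W_2$, it is an open and closed condition.

The half-turn $z\mapsto-z$ induces an involution $\iota$ of $\Lo(T)$ which preserves $N$. It fixes every $\lambda_s$, and therefore every point of $\Lcr(T)$.

\begin{lemma}\label{lem:mono}
An element of $\Lo(T)$ is chain-recurrent if and only if it is monotone. Each $\mu\in C$ is properly contained in exactly two elements of $\Lo(T)$, and $\iota$ exchanges them.
\end{lemma}

\begin{proof}
Every $\lambda_s$ is monotone, and hence so is every chain-recurrent lamination. On the other hand, a leaf whose two ends run off in the same direction takes two opposite steps. So the $\nu_s^\pm$ are not monotone. For the same reason, a rational slope $r$ carries at most three monotone laminations: $\lambda_r$, and its union with either of the two joining geodesics whose ends spiral in opposite directions along $\lambda_r$. Lemma~\ref{lem:C} provides three chain-recurrent laminations of slope $r$, so they are these three. This proves the first assertion.

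It also shows that $T-\mu$ is a punctured bigon for every $\mu\in C$, so that $\mu$ has exactly two proper enlargements. In irrational slope they are the $\nu_s^\pm$, which $\iota$ exchanges. In rational slope, the two added leaves return to different sides of $\lambda_r$, and the half-turn exchanges these sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
By Lemma~\ref{lem:mono}, both $\Lcr(T)$ and $\Ln(T)$ are compact. In view of \eqref{eq:cr}, only $\Ln(T)$ remains to be identified. Let $C^*\subset\Ln(T)$ be the closure of the set of all $\nu_s^\pm$. It is $\iota$--invariant. It has no isolated point by \eqref{eq:nu}, so it is a Cantor set.

Let $\lambda\in\Ln(T)$ be non-isolated. By Lemma~\ref{lem:C}(2), it properly contains some $\mu=\lim\lambda_{s_k}$ with the $s_k$ irrational. An accumulation point of the $\nu_{s_k}^+$ belongs to $C^*$ and properly contains $\mu$. By Lemma~\ref{lem:mono}, it is $\lambda$ or $\iota(\lambda)$, and in both cases $\lambda\in C^*$. Thus $C^*$ is the set of non-isolated points of $\Ln(T)$.

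Now let rationals $r_k$ tend to an irrational $s$, and add one returning geodesic to each $\lambda_{r_k}$. The resulting laminations are in $\Ln(T)$. They have no sublamination in $C$, so they are isolated. Any accumulation point is in $\Ln(T)$ and contains $\lambda_s$, so it is $\nu_s^+$ or $\nu_s^-$. Applying $\iota$, we see that both are limits of isolated points. The isolated points are therefore dense in $\Ln(T)$, and Lemma~\ref{lem:ext} extends any homeomorphism $C^*\to K$ to a homeomorphism $\Ln(T)\to K\cup L_3$.
\end{proof}

\begin{remark}
The homeomorphisms of \cite{BZ} are explicit, and match the gaps of $K$ with rational slopes. This is not part of the statements of the theorems, and ours do not attempt it. In exchange, we never need the number of laminations of a given rational slope. On $T$ this number is $17$, whereas the lists of \cite[Section~5]{BZ} contain $13$. The other four consist of $\lambda_r$, a joining geodesic whose ends spiral in the same direction, and a returning geodesic. Theorem~\ref{thm:T} is unaffected, since the spaces $K\cup L_k$ are homeomorphic to each other.
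\end{remark}

\section{The topology of $\Lo(S)$ for the 4--times-punctured sphere}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
We first show that every $\mu\in C$ is maximal in $\Lo(S)$. This is clear in irrational slope. Suppose that $\mu$ has slope $r=p/q$, and choose $z\in\Z^2$ with $\det((q,p),z)=1$. Translation by $z$ normalizes $G$, and so acts on $\Lo(S)$, preserving $N$. It fixes every $\lambda_s$, and therefore fixes $\mu$. It exchanges the two sides of $\lambda_r$, because the side containing the puncture $w\in\Z^2$ is given by the parity of $\det((q,p),w)$. Since $\mu\ne\lambda_r$, it follows that $\mu$ has a leaf in each pair of pants. No further leaf can be added.

By Lemma~\ref{lem:C}(2), every point of $\Lo(S)-C$ is now isolated. The union of $\lambda_r$ and of a single returning geodesic is neither maximal nor a closed geodesic, so it belongs to $\Ln(S)$. As $r$ tends to an irrational $s$, these unions converge to $\lambda_s$, since any accumulation point contains $\lambda_s$. Hence $\Ln(S)$ is a dense set of isolated points in the compact space $C\cup\Ln(S)$.

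Fix a homeomorphism $C\to K$. By Lemma~\ref{lem:ext}, it extends to a homeomorphism $C\cup\Ln(S)\to K\cup(L_7-L_1)$, and also to the homeomorphism \eqref{eq:cr}. The two domains are closed and meet in $C$, so these maps combine into the required homeomorphism.
\end{proof}

\section{The Hausdorff dimension of $\Lo(X)$}\label{sect:dim}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $\Omega$ be the set of positive irrationals, with the metric $d=1/h$. The negative irrationals form an isometric copy of it. By Lemma~\ref{lem:code} and Proposition~\ref{prop:est}, on each of these two copies the map $s\mapsto\lambda_s$ is bi-Lipschitz and, when $X=T$, the maps $s\mapsto\nu_s^\pm$ are Lipschitz. Their images cover $\Lo(X)$, apart from the countably many laminations of rational slope. The theorem therefore follows from Proposition~\ref{prop:Omega} below.
\end{proof}

\section*{Appendix}

\begin{proposition}\label{prop:Omega}
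The $\alpha$--dimensional Hausdorff measure of $(\Omega,d)$ is positive for $0<\alpha<2$, and is zero for $\alpha=2$.
\end{proposition}

\begin{proof}
We use the Stern--Brocot tree of intervals. Its root is $\left]\frac01,\frac10\right[$, and the two children of $I=\bigl]\frac pq,\frac{p'}{q'}\bigr[$ are obtained by cutting $I$ at $\frac{p+p'}{q+q'}$. By induction, $p'q-pq'=1$. Label $I$ by the heights $(m,m')$ of its end points. The root has label $(1,1)$, and the children of $I$ have labels $(m,m+m')$ and $(m+m',m')$. The route back to the root can be read from a label by repeated subtraction, so no label occurs twice.

We identify each interval with its set of irrational points, and let $\omega$ be the probability measure $dx/(1+x)^2$ on $\Omega$. Then
\[
\omega(I)=\frac{p'}{m'}-\frac pm=\frac1{mm'},\qquad\qquad \diam I=\frac1{m+m'}.
\]
Indeed, a rational between the end points of $I$ has reduced form $\frac{ap+bp'}{aq+bq'}$ with integers $a,b\ge1$. Its height is thus at least $m+m'$, which is the height of the cutting point. For the same reason, two points in different children of $I$ are at distance exactly $1/(m+m')$.

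\smallskip
\emph{The case $\alpha<2$.} Two distinct points of $\Omega$ lie in different children of exactly one interval $I$. The ordered pairs corresponding to $I$ have measure $2/\bigl(mm'(m+m')^2\bigr)$. Since $m+m'\ge\sqrt{mm'}$,
\[
E=\iint\frac{d\omega(x)\,d\omega(y)}{d(x,y)^\alpha}
\le2\sum_{m,m'\ge1}\frac{(m+m')^{\alpha-2}}{mm'}
\le2\Bigl(\sum_{m\ge1}m^{\alpha/2-2}\Bigr)^2<\infty .
\]
Let sets $A_i$ form a countable cover of $\Omega$. Without increasing their diameters, we may take them to be disjoint Borel sets. If $E_i$ is the part of the above integral over $A_i\times A_i$, then $\omega(A_i)^2\le E_i(\diam A_i)^\alpha$. By the Cauchy--Schwarz inequality,
\[
1=\Bigl(\sum_i\omega(A_i)\Bigr)^2\le E\sum_i(\diam A_i)^\alpha .
\]
The $\alpha$--dimensional measure is therefore at least $1/E$.

\smallskip
\emph{The case $\alpha=2$.} Let $H(A)$ be the infimum of $\sum_i(\diam A_i)^2$ over all countable covers of $A$. A cover with a small sum has small diameters, so it suffices to prove that $H(\Omega)=0$. Let $\theta$ be the supremum of $H(I)/\omega(I)$ over all intervals of the tree. We have $\theta\le1$, because $(\diam I)^2\le\omega(I)$.

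Suppose that $\theta>1/M$ for some positive integer $M$. Take any interval $I$, with label $(m,m')$ and, say, $m\le m'$. It is the disjoint union of its descendants $M$ generations later. One of these, $J$, has label $(m,m'+Mm)$, and so
\[
\omega(J)\ge\frac{\omega(I)}{M+1},\qquad\qquad H(J)\le(\diam J)^2\le\frac{\omega(J)}M .
\]
Using $H\le\theta\omega$ for the other descendants, we obtain
\[
H(I)\le\frac{\omega(J)}M+\theta\bigl(\omega(I)-\omega(J)\bigr)
\le\Bigl(\theta-\frac{\theta-1/M}{M+1}\Bigr)\omega(I).
\]
As $I$ was arbitrary, this contradicts the definition of $\theta$. Hence $\theta=0$ and $H(\Omega)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBT} S.~Beckus, J.~Bellissard, Y.~Thomas, \emph{Spectral regularity and defects for the Kohmoto model}, arXiv:2410.17722 (2024).

\bibitem{BP} J.~Berstel, M.~Pocchiola, \emph{A geometric proof of the enumeration formula for Sturmian words}, Internat. J. Algebra Comput. 3 (1993) 349--355.

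\bibitem{BZ} F.~Bonahon, X.~Zhu, \emph{The metric space of geodesic laminations on a surface II: small surfaces}, Geom. Topol. Monogr. 7 (2004) 509--547.

\bibitem{BH} M.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer (1999).

\bibitem{CEG} R.~Canary, D.~Epstein, P.~Green, \emph{Notes on notes of Thurston}, in: Analytical and geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser. 111 (1987) 3--92.

\bibitem{FLP} A.~Fathi, F.~Laudenbach, V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{KR} B.~Knaster, M.~Reichbach, \emph{Notion d'homog\'en\'eit\'e et prolongements des hom\'eomorphies}, Fund. Math. 40 (1953) 180--193.

\bibitem{Le} G.~Levitt, \emph{Foliations and laminations on hyperbolic surfaces}, Topology 22 (1983) 119--135.

\bibitem{Mi} F.~Mignosi, \emph{On the number of factors of Sturmian words}, Theoret. Comput. Sci. 82 (1991) 71--84.

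\bibitem{MP} P.~M\"orters, Y.~Peres, \emph{Brownian motion}, Cambridge University Press (2010).

\bibitem{Pe} A.~Pe{\l}czy\'nski, \emph{A remark on spaces $2^X$ for zero-dimensional $X$}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 13 (1965) 85--89.

\bibitem{PH} R.~Penner, J.~Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Studies 125, Princeton University Press (1992).

\bibitem{Se} C.~Series, \emph{The geometry of Markoff numbers}, Math. Intelligencer 7 (1985), no.~3, 20--29.

\bibitem{ZB} X.~Zhu, F.~Bonahon, \emph{The metric space of geodesic laminations on a surface: I}, Geom. Topol. 8 (2004) 539--564.

\end{thebibliography}

\end{document}
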